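# Yamabe bifurcation on product manifolds by minimizing over a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima, Piccione and Zedda proved that, for a nondegenerate pair of closed manifolds of positive constant scalar curvature, the family of product metrics bifurcates at all but finitely many of its degeneracy instants and is locally rigid away from them. We give a short proof of the full theorem that quotes no bifurcation theorem and uses no algebraic topology. A quartic penalty added to the energy lets the solution choose the parameter. The bifurcating metrics then come from one application of the implicit function theorem and the minimum of a function on a finite-dimensional ball.

## 1. Introduction

Let $(M_0,g^{(0)})$ and $(M_1,g^{(1)})$ be smooth closed connected Riemannian manifolds with constant scalar curvatures $\kappa_0,\kappa_1>0$ and nonnegative Laplacians $\Delta_0,\Delta_1$. Put $M=M_0\times M_1$ and $m=\dim M$. For $\lambda>0$, the metric $g_\lambda=g^{(0)}\oplus\lambda g^{(1)}$ has scalar curvature and Laplacian
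$$\kappa(\lambda)=\kappa_0+\lambda^{-1}\kappa_1,\qquad \Delta_{g_\lambda}=\Delta_0+\lambda^{-1}\Delta_1 .$$

We use the definitions of [LPZ, §§3–4].

- The set $\Lambda$ of *degeneracy instants* consists of those $\lambda$ for which $\kappa(\lambda)/(m-1)$ is an eigenvalue of $\Delta_{g_\lambda}$.
- The pair $(g^{(0)},g^{(1)})$ is *nondegenerate* if, for at least one $i\in\{0,1\}$, the number $\kappa_i/(m-1)$ is not an eigenvalue of $\Delta_i$.
- A number $\lambda_*>0$ is a *bifurcation instant* if there are $\lambda_n\to\lambda_*$ and constant scalar curvature metrics $\hat g_n\to g_{\lambda_*}$ such that $\hat g_n$ is conformal to $g_{\lambda_n}$, has the same volume, and differs from it. Otherwise the family is *locally rigid* at $\lambda_*$.

In [LPZ] convergence is in $C^k$ with $k\ge2$. We prove bifurcation with $C^\infty$ convergence and rigidity with $C^0$ convergence, so both conclusions hold for every $k$.

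**Theorem** (de Lima–Piccione–Zedda [LPZ, §1, Corollary 4.4, Theorem 4.5]). *Suppose that the pair is nondegenerate.*

*(a) The set $\Lambda$ is countable. It accumulates at $0$, at $\infty$, and nowhere else.*

*(b) The family is locally rigid at every $\lambda\notin\Lambda$.*

*(c) All but finitely many points of $\Lambda$ are bifurcation instants. In particular, there are sequences of bifurcation instants tending to $0$ and to $\infty$.*

### Previous proofs

The difficulty lies in (c), because the linearized equation can have a kernel of any dimension.

The proof in [LPZ] works on Banach bundles of unit-volume conformal metrics and shows that the Morse index jumps. It then applies a bundle version of the theorem of Smoller and Wasserman [SW], which rests on the Conley index.

The simplest later treatment I know is that of Otoba and Petean [OP, Theorems 4.1 and 5.5]. They normalize the scalar curvature instead of the volume, which removes the bundles, and they restrict to functions of one factor. This gives the two sequences of bifurcation instants, even for degenerate pairs, and extends to harmonic Riemannian submersions. Their proof still invokes [SW], and it reaches only the instants produced by eigenfunctions of a single factor.

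One could replace [SW] by another theorem on potential operators in the tradition of Krasnosel'skii [K]. Rabinowitz's theorem [R1] uses deformation and minimax arguments; see [Lu] for a recent account of it and its Morse-theoretic variants. The most elementary method I know is that of Böhme [Bö] and Marino [M], presented in [R2, Chapter 11]. After a Lyapunov–Schmidt reduction, it solves a second implicit equation for the parameter and estimates the solution near the origin. It then constructs a constraint manifold diffeomorphic to a sphere, finds an extremum on it, and identifies the Lagrange multiplier.

### What is new

The contribution is the proof, and specifically the proof of the Lemma in §2. The statement of that lemma is of classical Krasnosel'skii type. Our proof needs none of the steps that follow the reduction in the Böhme–Marino method, and it needs no flow, degree or index. We arrange that the reduced energy is a uniformly small perturbation of the explicit function $\frac14(|x|^2-\tau)^2$. Any such perturbation has a local minimum away from the origin, and this minimum is the required solution.

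The reduction is the usual one of Lyapunov and Schmidt, and quadratic penalties go back to Courant [C]. Rescaling the amplitude to obtain a perturbed linear eigenvalue problem is also standard; such perturbed problems are studied in [CFP]. The curvature normalization is that of [OP], and the separation of variables is as in [LPZ]. I have not found the penalized argument in the literature.

### Tools

We use the conformal change formula (3) below, the existence of an orthonormal basis of Laplace eigenfunctions, and the implicit function theorem in Banach spaces. The only other input is standard elliptic theory [Be, Appendix]:

**(E)** Let $L$ be a second-order elliptic operator with smooth coefficients, acting on functions on a closed Riemannian manifold and symmetric for the $L^2$ product $\langle\cdot,\cdot\rangle$. Then $K=\ker L$ is a finite-dimensional space of smooth functions. For $k\ge0$ and $0<\alpha<1$, the map
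$$L:C^{k+2,\alpha}\cap K^\perp\to C^{k,\alpha}\cap K^\perp$$
is an isomorphism. If $f$ is smooth, every $C^{2,\alpha}$ solution of $Lv=f(v)$ is smooth.

## 2. Small solutions by minimization

**Lemma.** *Let $L$ be as in (E), on a closed manifold $N$, with $K=\ker L\neq0$. Let $B$ be a symmetric differential operator of order at most two with smooth coefficients. Suppose that $B(K)\subset K$ and that $Q(z)=\langle Bz,z\rangle$ is definite on $K$. Let $h(y)=\sum_{p\ge2}c_py^p$ converge near $y=0$. Then there are real numbers $\mu_n\to0$ and nonzero functions $v_n\to0$ in $C^\infty(N)$ such that*
$$(L+\mu_nB)v_n=h(v_n).$$

*Proof.* Changing the signs of $B$ and $\mu_n$ if necessary, assume that $Q$ is positive definite on $K$. Fix $k\ge0$ and $0<\alpha<1$, and put $X=C^{k+2,\alpha}(N)$ and $Y=C^{k,\alpha}(N)$.

**Penalize.** Let
$$h_\varepsilon(y)=\sum_{p\ge2}c_p\varepsilon^{p-1}y^p,\qquad H_\varepsilon(y)=\int_0^y h_\varepsilon(t)\,dt,$$
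so that $\varepsilon h_\varepsilon(y)=h(\varepsilon y)$ and $h_0=H_0=0$. For $(z,\tau,\varepsilon)$ near the origin of $X\times\mathbb R^2$, define
$$J_{\tau,\varepsilon}(z)=\tfrac12\langle Lz,z\rangle+\tfrac14\big(Q(z)-\tau\big)^2-\int_NH_\varepsilon(z).$$
Its differential in $z$ is $\langle F_{\tau,\varepsilon}(z),\cdot\,\rangle$, where
$$F_{\tau,\varepsilon}(z)=Lz+\big(Q(z)-\tau\big)Bz-h_\varepsilon(z)\in Y .$$
Both maps are smooth in $(z,\tau,\varepsilon)$, because the power series converge in the Banach algebra $X$. Multiplying by $\varepsilon$ shows that
$$F_{\tau,\varepsilon}(z)=0\quad\Longrightarrow\quad (L+\mu B)v=h(v)\quad\text{for } v=\varepsilon z,\ \ \mu=Q(z)-\tau. \tag{1}$$

**Reduce.** Write $z=x+w$ with $x\in K$ and $w\in X\cap K^\perp$. At the origin, the $K^\perp$-component of $F_{\tau,\varepsilon}(x+w)$ vanishes, and its derivative in $w$ is the isomorphism $L$ of (E). By the implicit function theorem, for $(x,\tau,\varepsilon)$ in a neighborhood $U$ of the origin of $K\times\mathbb R^2$, the condition
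$$F_{\tau,\varepsilon}(x+w)\in K$$
has a unique small solution $w=w_{\tau,\varepsilon}(x)$, which is smooth in $(x,\tau,\varepsilon)$.

Put $f_{\tau,\varepsilon}(x)=J_{\tau,\varepsilon}(z)$, where $z=x+w_{\tau,\varepsilon}(x)$. Since $F_{\tau,\varepsilon}(z)\in K$ and $dw_{\tau,\varepsilon}$ takes values in $K^\perp$, we have for every $\xi\in K$
$$df_{\tau,\varepsilon}(x)\xi=\big\langle F_{\tau,\varepsilon}(z),\,\xi+dw_{\tau,\varepsilon}(x)\xi\big\rangle=\langle F_{\tau,\varepsilon}(z),\xi\rangle .$$
Thus $F_{\tau,\varepsilon}(z)=0$ whenever $x$ is a critical point of $f_{\tau,\varepsilon}$.

For $\varepsilon=0$ the reduction is explicit. Indeed, $F_{\tau,0}(x)=(Q(x)-\tau)Bx$ already lies in $K$. Uniqueness gives $w_{\tau,0}=0$, and hence
$$f_{\tau,0}(x)=\tfrac14\big(Q(x)-\tau\big)^2. \tag{2}$$

**Minimize.** Consider the compact ball $E_\tau=\{x\in K:Q(x)\le2\tau\}$, with $\tau>0$ so small that $E_\tau\times\{\tau\}\times[0,\tau]\subset U$. The function (2) equals $\tau^2/4$ at the center and on the boundary of $E_\tau$. It vanishes on the nonempty sphere $Q=\tau$.

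By uniform continuity, choose $\varepsilon\in(0,\tau)$ such that $|f_{\tau,\varepsilon}-f_{\tau,0}|<\tau^2/8$ on $E_\tau$. Then $f_{\tau,\varepsilon}>\tau^2/8$ at the center and on the boundary, while $f_{\tau,\varepsilon}<\tau^2/8$ on the sphere $Q=\tau$. So $f_{\tau,\varepsilon}$ attains its minimum over $E_\tau$ at an interior point $x\neq0$.

This point is critical, so $z=x+w_{\tau,\varepsilon}(x)$ is a zero of $F_{\tau,\varepsilon}$. Also $z\ne0$, since its $K$-component is $x$. By (1) we obtain a solution $(\mu,v)$ with $v\ne0$.

As $\tau\to0$ we have $(x,\tau,\varepsilon)\to0$, so $z\to0$ in $X$ and $(\mu,v)\to0$ in $\mathbb R\times X$. For small $\mu$ the operator $L+\mu B$ is elliptic, so $v$ is smooth by (E). Since $k$ was arbitrary, we can choose the $n$-th solution with $|\mu_n|+\|v_n\|_{C^n}<1/n$. ∎

## 3. Proof of the Theorem

### The equation

Let $q=\frac{m+2}{m-2}$. For $u>0$, the metric $u^{q-1}g_\lambda$ has scalar curvature $S$ if and only if [Be, Chapter 1, §J]
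$$(m-1)(q-1)\,\Delta_{g_\lambda}u+\kappa(\lambda)\,u=S\,u^q. \tag{3}$$
We use the parameter $s=\kappa_0/\kappa(\lambda)$. The map $\lambda\mapsto s$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,1)$. With $A_i=\frac{m-1}{\kappa_i}\Delta_i-1$, we have
$$L_s:=\frac{m-1}{\kappa(\lambda)}\Delta_{g_\lambda}-1=sA_0+(1-s)A_1 .$$
In particular, $L_{s+\mu}=L_s+\mu B$ with $B=A_0-A_1$.

In (3), take $S=\kappa(\lambda)$ and $u=1+v$, and divide by $(q-1)\kappa(\lambda)$. The equation becomes
$$L_sv=h(v),\qquad h(v)=\frac{(1+v)^q-1-qv}{q-1}. \tag{4}$$
Here $h$ is analytic near $0$ and $h(0)=h'(0)=0$.

All integrals on $M$ refer to the fixed metric $g^{(0)}\oplus g^{(1)}$, for which $A_0$ and $A_1$ are symmetric. Choose orthonormal eigenbases $A_0\varphi_i=a_i\varphi_i$ on $M_0$ and $A_1\psi_j=b_j\psi_j$ on $M_1$, with
$$-1=a_0<a_1\le a_2\le\dots\to\infty,\qquad -1=b_0<b_1\le b_2\le\dots\to\infty .$$
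The products $\varphi_i\psi_j$ form an orthonormal basis of $L^2(M)$, and
$$L_s(\varphi_i\psi_j)=\big(sa_i+(1-s)b_j\big)\varphi_i\psi_j,\qquad B(\varphi_i\psi_j)=(a_i-b_j)\varphi_i\psi_j. \tag{5}$$

### Proof of (a)

Nondegeneracy says that $(a_i,b_j)\neq(0,0)$ for all $i,j$. Therefore $sa_i+(1-s)b_j$ vanishes somewhere in $(0,1)$ exactly when $a_ib_j<0$. Its only zero is then
$$s_{ij}=\frac{|b_j|}{|a_i|+|b_j|}.$$
So $\Lambda$ corresponds to $D_+\cup D_-$, where
$$D_+=\{s_{ij}:a_i>0>b_j\},\qquad D_-=\{s_{ij}:a_i<0<b_j\}.$$
The number of negative $b_j$ is finite and nonzero, and $a_i\to\infty$. Hence $D_+$ is a nonempty finite union of sequences in $(0,1)$ tending to $0$. Likewise, $D_-$ is a nonempty finite union of sequences in $(0,1)$ tending to $1$. This proves (a), and it also shows that $D_+\cap D_-$ is finite. ∎

### Proof of (b)

Let $\lambda_*\notin\Lambda$ correspond to $s_*$. On a compact neighborhood of $s_*$ in $(0,1)$, all but finitely many of the functions $s\mapsto sa_i+(1-s)b_j$ are everywhere at least $1$. The others are continuous and nonzero at $s_*$. By (5) and Parseval's identity, there is $\delta>0$ such that
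$$\|L_sv\|_{L^2}\ge\delta\|v\|_{L^2}\qquad\text{for all } v\in C^2(M)\text{ and all } s \text{ near } s_* .$$

Suppose that $\lambda_n\to\lambda_*$, that $\hat g_n=u_n^{q-1}g_{\lambda_n}$ has constant scalar curvature $S_n$, and that $\hat g_n\to g_{\lambda_*}$ uniformly. Then $u_n\to1$ uniformly. Integrating (3) gives
$$\frac{S_n}{\kappa(\lambda_n)}=\frac{\int u_n}{\int u_n^q}\longrightarrow1 .$$
Put $t_n=(S_n/\kappa(\lambda_n))^{1/(q-1)}$, so that $t_nu_n$ solves (3) with $S=\kappa(\lambda_n)$. Then $v_n=t_nu_n-1$ tends to $0$ uniformly and solves (4) at the parameter $s_n$ corresponding to $\lambda_n$. For large $n$,
$$\delta\|v_n\|_{L^2}\le\|L_{s_n}v_n\|_{L^2}=\|h(v_n)\|_{L^2}\le C\|v_n\|_{C^0}\|v_n\|_{L^2}.$$
Hence $v_n=0$ for large $n$, so $\hat g_n$ is a constant multiple of $g_{\lambda_n}$. If their volumes agree, they are equal. ∎

### Proof of (c)

Let $\lambda_*\in\Lambda$ correspond to a point $s_*$ outside the finite set $D_+\cap D_-$. The kernel of $L_{s_*}$ is spanned by the products $\varphi_i\psi_j$ with $a_ib_j<0$ and $s_{ij}=s_*$. By (5), these are eigenfunctions of $B$. Their eigenvalues $a_i-b_j$ are all positive if $s_*\in D_+$, and all negative if $s_*\in D_-$.

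Thus $B$ preserves the kernel and is definite on it. The Lemma gives nonzero solutions $v_n\to0$ in $C^\infty$ of (4), at parameters $s_n=s_*+\mu_n\to s_*$. Let $\lambda_n\to\lambda_*$ correspond to $s_n$.

For large $n$, the function $u_n=1+v_n$ is positive and $u_n^{q-1}g_{\lambda_n}$ has constant scalar curvature $\kappa(\lambda_n)$. Moreover, $u_n$ is not constant, since the only positive constant solution of (3) with $S=\kappa(\lambda)$ is $1$.

Let $\hat g_n$ be the constant multiple of $u_n^{q-1}g_{\lambda_n}$ that has the same volume as $g_{\lambda_n}$. The constants tend to $1$, so $\hat g_n\to g_{\lambda_*}$ in $C^\infty$. Because $u_n$ is not constant, $\hat g_n$ is not a constant multiple of any $g_\lambda$. In particular $\hat g_n\ne g_{\lambda_n}$, so $\lambda_*$ is a bifurcation instant. The last sentence of (c) now follows from (a). ∎

## 4. Two by-products

The proof of the Theorem is complete. Applying the Lemma to functions of one factor, the restriction used in [OP], gives a little more.

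**Corollary.**

*(i) Even if the pair is degenerate, there are sequences of bifurcation instants tending to $0$ and to $\infty$.*

*(ii) Suppose that, for some $i\in\{0,1\}$, the first positive eigenvalue of $\Delta_i$ exceeds $\kappa_i/(m-1)$. Then every point of $\Lambda$ is a bifurcation instant. This holds in particular if one factor is Einstein.*

*Proof.* (i) On functions of $M_0$ alone, $A_1$ acts as $-1$. So on these functions $L_s=sA_0-(1-s)$ and $B=A_0+1$. Let $a_i>0$ and $s_*=1/(1+a_i)$. The kernel of $L_{s_*}$ on $M_0$ is the $a_i$-eigenspace of $A_0$, on which $B$ is multiplication by $1+a_i>0$.

The Lemma with $N=M_0$ gives small nonzero solutions of (4). As in the proof of (c), $s_*$ corresponds to a bifurcation instant. These instants tend to $0$ as $i\to\infty$. Using functions of $M_1$ gives the values $s_*=b_j/(1+b_j)$ with $b_j>0$, and the corresponding instants tend to $\infty$.

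(ii) By symmetry, suppose that the hypothesis holds for $M_1$. Then $b_0=-1$ and $b_j>0$ for $j\ge1$. So the pair is nondegenerate and $D_+=\{1/(1+a_i):a_i>0\}$. Every point of $D_+$ gives bifurcation by the proof of (i), and every point of $D_-\setminus D_+$ does by the proof of (c).

If $M_1$ is Einstein, Lichnerowicz's estimate [Li] says that the first positive eigenvalue of $\Delta_1$ is at least $\kappa_1/(\dim M_1-1)$. This exceeds $\kappa_1/(m-1)$. ∎

Part (i) is due to Otoba and Petean. Part (ii) contains [LPZ, Corollary 4.8], where one factor is a compact symmetric space of rank one and the proof uses equivariant bifurcation theory. Part (ii) can also be deduced by combining [OP, Theorem 4.1] with [LPZ, Theorem 3.3], both of which rest on [SW].

We have not reproved the general Morse index criterion [LPZ, Theorem 3.3], which can also apply at points of the finite set $D_+\cap D_-$. The Theorem does not require it.
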